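\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of blow up for energy-critical NLS]{A short proof of type II blow up with prescribed rate\\ for the 3D energy-critical Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

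\begin{abstract}
We give a short proof of Schmid's theorem on the focusing quintic NLS in $\R^3$: for all $\nu>1$ and $\alpha_0\in\R$ there are solutions
\[
u(t,x)=e^{i\alpha_0\log(T-t)}\lambda(t)^{\frac12}W(\lambda(t)x)+\eta(t,x),\qquad \lambda(t)=(T-t)^{-\frac12-\nu},
\]
where $W$ is the ground state and $\eta(t)$ is small and convergent in $\dot H^1\cap\dot H^2$. The approximate solution comes from repeating one correction step, in which only sizes are recorded. An energy inequality and duality then give an exact solution. The proof needs no high-order matched expansions, no distorted Fourier transform and no information on embedded eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction \& Notation}

The subject of this article is finite time blow up for the equation
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu+\Delta u+|u|^4u=0,\qquad x\in\R^3 .
\end{equation}
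Its scaling preserves the $\dot H^1$ norm, and it has the stationary solutions $e^{i\alpha}W_\lambda$, where
\[
W_\lambda(x)=\lambda^{\frac12}W(\lambda x),\qquad W(x)=\big(1+\tfrac13|x|^2\big)^{-\frac12},\qquad \Delta W+W^5=0 .
\]
Schmid \cite{Sch} showed that these can concentrate at a continuum of rates, as Ortoleva and Perelman \cite{OP} had predicted. We give a new proof of his result.

\begin{Th}\label{main}
Let $\alpha_0\in\R$, $\nu>1$ and $\delta>0$. There is $T_0>0$ such that, for every $T\in(0,T_0)$, \eqref{NLS} has a radial solution $u\in C([0,T),H^2(\R^3))$ of the form
\[
u(t)=e^{i\alpha(t)}W_{\lambda(t)}+\eta(t),\qquad \lambda(t)=(T-t)^{-\frac12-\nu},\quad \alpha(t)=\alpha_0\log(T-t).
\]
Here $\eta\in C([0,T),\dot H^1\cap\dot H^2)$, and there is a function $\eta_T$, lying in $H^s(\R^3)$ for all $s<1+\nu$, such that
\[
\sup_{0\le t<T}\|\eta(t)\|_{\dot H^1\cap\dot H^2}\le\delta,\qquad \lim_{t\to T^-}\|\eta(t)-\eta_T\|_{\dot H^1\cap\dot H^2}=0 .
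\]
\end{Th}

\begin{Rem}
(i) This contains \cite[Theorem 1.1]{Sch}. Rational and irrational $\nu$ are treated alike. The solutions have finite mass, and $\eta_T$ is a cut-off sum of two powers of $|x|$, see \eqref{etastar}.

(ii) No lemma proved in \cite{Sch} is used. Beyond textbook analysis we quote three classical facts: the asymptotics of Kummer's equation (Appendix \ref{app}), the smoothing estimate \eqref{KY} for the free flow, and the coercivity of the linearized energy due to Duyckaerts and Merle (Lemma \ref{DM}).
\end{Rem}

\subsection{Brief overview of earlier work}

\emph{Dynamics near $W$.} Radial solutions with energy below that of $W$ were described by Kenig and Merle \cite{KM}, and those at the threshold by Duyckaerts and Merle \cite{DM}. Ortoleva and Perelman \cite{OP} constructed global one-bubble solutions with scale $t^\nu$ and phase $\alpha_0\log t$, for small $|\nu|+|\alpha_0|$. Kim \cite{Kim1} recently obtained smooth finite time blow up with a discrete set of rates.

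\smallskip
\emph{The known proof of Theorem \ref{main}.} The argument of \cite{Sch} follows Krieger--Schlag--Tataru \cite{KST} and Perelman \cite{Per}. It first matches expansions of arbitrary order, involving logarithms and oscillating phases, across three regions. It then removes the error by means of the distorted Fourier transform of the linearized matrix operator and a transference identity. This second part requires the absence of embedded eigenvalues, which was checked numerically for \cite{Sch} and later proved by Kim \cite{Kim2}. We know of no other proof.

\smallskip
\emph{Sources of the present argument.} Alternating elliptic and evolutionary corrections is the scheme of \cite{KST}, and our first approximation consists of the leading terms found in \cite{OP,Sch}. Combining a very accurate approximation with an energy estimate that loses powers of $t$ is the strategy of \cite{Per}; see also Li \cite{Li} for supercritical equations. The closest work in method is that of Kadar \cite{Kad} on the critical wave equation. There expansions are replaced by bounds that are stable under vector fields, and Fourier analysis by energy estimates. Fixing the radiation in advance is an idea of Jendrej--Lawrie--Rodriguez \cite{JLR}. The quadratic phase in Section \ref{sec:lin} is the classical lens transform, and it does the work of the virial correction of Rapha\"el--Szeftel \cite{RS}. The duality argument in Section \ref{sec:exact} is standard.

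We have not found two of the ingredients elsewhere. One is the pointwise bound of Lemma \ref{outer}, which replaces the expansions in the self-similar and remote regions. The other is the corrected mass of Lemma \ref{monot}, which controls both zero resonances.

\subsection{Notation and Outline}\label{sec:not}

We place the singularity at $t=0$ and work with small $t>0$. The symmetry $u(t)\mapsto\bar u(T-t)$ is applied at the end. All functions on $\R^3$ are radial, $r=|x|$ and $\jp r=(1+r^2)^{1/2}$. Set
\begin{gather*}
b=\tfrac12+\nu,\qquad \ell=t^{b},\qquad \eps=t^\nu,\qquad \theta=-\alpha_0\log t,\qquad \beta=b-2i\alpha_0,\qquad q=e^{i\theta}\ell^{\frac12}=t^{\frac\beta2},\\
R=r/\ell,\qquad y=r/\sqrt t=\eps R,\qquad \rho=(t+r^2)^{\frac12},\qquad B=e^{i\theta}\ell^{-\frac12}W(R).
\end{gather*}
We often use $\ell^2=\eps^2t$ and $\eps\le t$. Let $f(u)=|u|^4u$. Its derivative $f'(u)w=3|u|^4w+2|u|^2u^2\bar w$ is a symmetric real-linear map of $\C=\R^2$. We write $\VV=f'(B)$ and $\Lambda W=\frac12W+x\cdot\nabla W=W^3-\frac12W$.

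Fix a smooth function $\chi_*$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a parameter $d\in(0,\frac14]$ put $\chi=\chi_*(y)$ and $\chi_d=\chi_*(r/d)$. We always assume $0<t\le t_0:=d^2/4$, so that $\chi_d=1$ for $y\le2$.

With $v=ru$, equation \eqref{NLS} becomes
\[
P(v):=iv_t+v_{rr}+rf(v/r)=0\quad(r>0),\qquad v(t,0)=0 .
\]
The map $u\mapsto ru$ is an isomorphism of $H^2_{\rm rad}(\R^3)$ onto $\{v\in H^2(\R_+):v(0)=0\}$. For $u\in\dot H^1\cap\dot H^2$,
\begin{equation}\label{norms}
\|\nabla u\|_{L^2(\R^3)}^2=4\pi\|v_r\|^2_{L^2(\R_+)},\qquad \|\Delta u\|_{L^2(\R^3)}^2=4\pi\|v_{rr}\|^2_{L^2(\R_+)} .
\end{equation}

\begin{Def}
Let $S=2t\partial_t+r\partial_r$ and $\mu=\frac1{r+\ell}+\frac rt$. Given a weight $m(t,r)>0$, we write $F=\OO(m)$ on a region if $F$ is smooth there, up to $r=0$, and
\[
|\partial_r^aS^jF|\le C_{a,j}\,\mu^a m\qquad\text{for all }a,j\ge0 .
\]
A \emph{symbol of order $s$} is a function $g(R)$ with $|g^{(a)}(R)|\le C_a\jp R^{s-a}$ for all $a\geq0$.
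\end{Def}

The field $S$ annihilates $e^{ir^2/4t}$, which is why oscillating terms need no separate treatment. We have $\mu\gtrsim\jp y/\sqrt t$ everywhere and $\mu\sim(\ell\jp R)^{-1}$ for $y\le2$. The following rules are used without comment.
\begin{itemize}
\item $\OO(m)\OO(m')=\OO(mm')$ and $\partial_r\OO(m)=\OO(\mu m)$. Both $r\partial_r$ and $t\partial_t=\frac12(S-r\partial_r)$ map $\OO(m)$ into $\OO(\jp y^2m)$.
\item $t^\gamma=\OO(t^{\Re\gamma})$, $r=\OO(r+\ell)$ and $\chi,\chi_d=\OO(1)$. A symbol of order $s$ is $\OO(\jp R^s)$, since $SR=-2\nu R$. A smooth function of $y$ is $\OO(1)$ for $y\le2$.
\item If $F=\OO(m)$, $F(t,0)=0$ and $m(t,r)\sim m(t,0)$ for $r\le\ell$, then $F/r=\OO(m/(r+\ell))$. For $r\le\ell$ this follows from $F/r=\int_0^1F_r(t,sr)\,ds$.
\end{itemize}
Except where stated otherwise, constants may depend on all fixed parameters, but not on $t$, $r$ or $T$.

\smallskip
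\emph{Outline.} After multiplication by $r$, the resonances $\Lambda W$ and $iW$ tend to constants at infinity. Seen from distances $r\gg\ell$, the bubble therefore acts as a Neumann boundary condition. In Section \ref{sec:approx} we correct an error by solving the free Neumann problem and then an ODE near the bubble. Each such step gains a factor $t$. In Section \ref{sec:exact} we deduce Theorem \ref{main} from a weighted inequality for the linearized operator, which is proved in Section \ref{sec:lin}.

\section{Construction of approximate solutions}\label{sec:approx}

This section proves the following statement.

\begin{Prop}[Approximation]\label{approx}
There are $\kappa_0,\kappa_1\in\C$, depending only on $\nu$ and $\alpha_0$, such that for every $d\in(0,\frac14]$ and every integer $n\ge1$ there is $U\in C((0,t_0],H^2(\R^3))$ with the following properties.

\noindent(a) $\|U(t)\|_{H^2}\lesssim\ell^{-1}$. As $t\to0$, the difference $U-B$ converges in $\dot H^1\cap\dot H^2$ to
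\begin{equation}\label{etastar}
\eta_*=\chi_d\,\big(\kappa_0r^{\beta-1}+\kappa_1r^{\beta+2\nu-1}\big).
\end{equation}
(b) The error $\mathsf e=iU_t+\Delta U+f(U)$ satisfies $\|\mathsf e(t)\|_{H^2}\lesssim t^n\ell^{-2}$.

\noindent(c) The potential $V=f'(U)$ satisfies
\begin{gather}
V=\VV+\OO(\eps^{-1}\jp R^{-2})\ \text{ for }y\le2,\qquad V=\OO(\jp r^{-4})\ \text{ for }y\ge1,\label{pot}\\
|\nabla_x^jV|\lesssim\ell^{-4}\jp x^{-2}\ \text{ on }\R^3,\qquad j=0,1,2.\label{crude}
\end{gather}
\end{Prop}

Errors and corrections are measured by the weights
\[
m_n=t^n\min(\rho,1)^k,\qquad k=3\nu+\tfrac12,\qquad n\ge0 .
\]
The exponent $k$ is chosen so that
\begin{equation}\label{mn}
m_n\sim t^n\eps|q|\qquad\text{for }y\le2 .
\end{equation}

\subsection{Interior region $r\lesssim t^{1/2}$}

Let $\mathcal Lg=g''+W^4(3g+2\bar g)$ for functions of $R\ge0$. Then
\begin{equation}\label{conj}
(\partial_r^2+\VV)\big(e^{i\theta}g(R)\big)=e^{i\theta}\ell^{-2}\mathcal Lg .
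\end{equation}
Put $\phi_+=-\frac2{\sqrt3}R\Lambda W$ and $\phi_-=\frac1{\sqrt3}RW$. Scaling and phase invariance give $\mathcal L\phi_+=\mathcal L(i\phi_-)=0$. Moreover $\phi_\pm(0)=0$, and $\phi_\pm-1$ are symbols of order $-2$.

\begin{Lemma}\label{inner}
(i) If $\mathcal Lg$ is a symbol of order $-2$ and $g(0)=g'(0)=0$, then $g$ is a symbol of order $1$ and $g''$ is a symbol of order $-2$.

(ii) Let $G=\OO(t^s\jp R^{-2})$ for $y\le2$. Then the solution of $\xi_{rr}+\VV\xi=G$ with $\xi=\xi_r=0$ at $r=0$ satisfies $\xi=\OO(t^s\ell^2\jp R)$ for $y\le2$.
\end{Lemma}

\begin{proof}
(i) Let $g^*(R)=\sup_{[0,R]}|g'|$. Then $|g|\le Rg^*$, and so
\[
g^*(R)\le\int_0^R\big(|\mathcal Lg|+5R'W^4g^*\big)\,dR' .
\]
Since $RW^4$ is integrable, Gronwall's lemma bounds $g^*$. The higher derivatives are estimated by differentiating $g''=\mathcal Lg-W^4(3g+2\bar g)$. The same argument works on any interval $[0,R_0]$, with constants independent of $R_0$.

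(ii) In the coordinates $(t,R)$ we have $S=2t\partial_t-2\nu R\partial_R$. Hence, for $y\le2$, the statement $F=\OO(m)$ means that $|(t\partial_t)^j\partial_R^aF|\lesssim\jp R^{-a}m$ for all $a,j$. In these coordinates $t\partial_t$ commutes with $\mathcal L$. The claim follows from \eqref{conj} and (i).
\end{proof}

\subsection{Exterior region: the free Neumann problem}

\begin{Lemma}\label{outer}
Let $n\ge0$ and $F=\OO(m_n\jp r^{-4})$. Extend $F$ evenly to $r\in\R$ and put
\[
h(t)=i\int_0^te^{i(t-t')\partial_r^2}F(t')\,dt',\qquad\text{so that}\qquad ih_t+h_{rr}=-F .
\]
Then, for $r\ge0$,
\begin{equation}\label{hbounds}
h=\OO(m_{n+1}),\qquad h-h(t,0)=\OO\big((r+\ell)^2m_n\big).
\end{equation}
If also $F_t\in L^1((0,t_0),L^2(\R))$, then $h\in C([0,t_0],H^2(\R))\cap C^1([0,t_0],L^2(\R))$ and $h(0)=0$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the size of $h$.} Rescaling the free kernel gives, with an absolute constant $c$,
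\begin{equation}\label{kernel}
h(t,\sqrt t\,y)=c\,t\int_{(0,1)\times\R}e^{ip^2/4}F(ts,\sqrt t\,z)\,d\Omega,\qquad d\Omega=\frac{ds\,dz}{\sqrt{1-s}},\quad p=\frac{z-y}{\sqrt{1-s}} .
\end{equation}
We integrate by parts along the scaling field. Let
\[
D=(1-s)(2s\partial_s+z\partial_z),\qquad \tilde p=\frac{z-sy}{\sqrt{1-s}},\qquad \tau=1+\min(|p|,|\tilde p|).
\]
Direct calculation shows that
\[
Dp=\tilde p,\qquad D\tilde p=sp+(1-s)\tilde p,\qquad D\big[F(ts,\sqrt t\,z)\big]=(1-s)(SF)(ts,\sqrt t\,z),
\]
and that $D$ has divergence $3-4s$ with respect to $d\Omega$.

Let $\mathcal A_j$ be the class of smooth amplitudes $a(s,p,\tilde p)$ that are supported in $\{|p|,|\tilde p|\ge1\}$ and are $O(\tau^{-2j})$ together with all their derivatives by $\partial_s$, $p\partial_p$ and $\tilde p\partial_{\tilde p}$. On amplitudes $D$ acts as
\[
2s(1-s)\partial_s+\frac{\tilde p}{p}\,p\partial_p+\Big(\frac{sp}{\tilde p}+1-s\Big)\tilde p\partial_{\tilde p}.
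\]
Thus if $a\in\mathcal A_j$, both $a/(p\tilde p)$ and $D(a/(p\tilde p))$ lie in $\mathcal A_{j+1}$. Since $De^{ip^2/4}=\frac i2p\tilde p\,e^{ip^2/4}$, we get
\[
\int e^{ip^2/4}aF\,d\Omega=2i\int e^{ip^2/4}(D+3-4s)\Big(\frac{aF}{p\tilde p}\Big)d\Omega=\int e^{ip^2/4}\big(a'F+a''SF\big)\,d\Omega
\]
with $a',a''\in\mathcal A_{j+1}$. No boundary terms arise: $D$ is tangent to $z=0$, the flux in $s$ carries the factor $s\sqrt{1-s}$, and $F$ decays like $|z|^{-4}$.

Now split \eqref{kernel} using the amplitude $a=(1-\chi_*(|p|))(1-\chi_*(|\tilde p|))\in\mathcal A_0$. On the support of $1-a$ we have $\tau\le3$. In the other part we integrate by parts $j$ times, where $2j\ge k+2$. Altogether,
\[
|h(t,\sqrt t\,y)|\lesssim t\int\tau^{-k-2}\,m_n(ts,\sqrt t\,|z|)\,d\Omega .
\]
For $y\ge0$ we have $|z|\le y+\tau$. As $m_n$ increases in both variables, $m_n(ts,\sqrt t\,|z|)\lesssim\tau^km_n(t,\sqrt t\,y)$. Finally,
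\[
\int\tau^{-2}\,d\Omega\le\int\big(\jp p^{-2}+\jp{\tilde p}^{-2}\big)\,d\Omega=2\pi .
\]
Hence $|h|\lesssim m_{n+1}$. Differentiating \eqref{kernel} in $t$ at fixed $y$ shows that $S^jh$ is the solution associated with $(S+2)^jF$. So $|S^jh|\lesssim m_{n+1}$ for all $j$.

\emph{Step 2: radial derivatives.} The equation for $h$ can be written as the ODE
\begin{equation}\label{hode}
h_{rr}-\frac{ir}{2t}h_r=-F-\frac i{2t}Sh ,
\end{equation}
and likewise for each $S^jh$. All the $S^jh$ are continuous and even in $r$. It follows that $h$ is smooth for $r\ge0$ and that $\partial_rS^jh(t,0)=0$. We claim that
\begin{equation}\label{hder}
|\partial_r^{a+1}S^jh|\lesssim\mu^a(r+\ell)m_n\lesssim\mu^{a+1}m_{n+1},\qquad a,j\ge0 .
\end{equation}
The second inequality holds because $r+\ell\lesssim t\mu$. For the first with $a=0$, integrate \eqref{hode} from $r=0$ with the unimodular integrating factor $e^{-ir^2/4t}$. For $a\ge1$, apply $\partial_r^{a-1}$ to \eqref{hode} and use induction:
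\[
|\partial_r^{a+1}h|\lesssim\frac rt|\partial_r^ah|+\frac{|\partial_r^{a-1}h|+|\partial_r^{a-1}Sh|}t+|\partial_r^{a-1}F|\lesssim\mu^a(r+\ell)m_n+\mu^{a-1}m_n .
\]
The same bound holds for $S^jh$, and $\mu(r+\ell)\ge1$. This proves \eqref{hder}. Step 1 and one integration in $r$ now give \eqref{hbounds}.

\emph{Step 3: Sobolev regularity.} If $F_t\in L^1L^2$, then $F\in C([0,t_0],L^2)$. Integrating by parts in $t'$,
\[
h_{rr}(t)=-F(t)+e^{it\partial_r^2}F(0)+\int_0^te^{i(t-t')\partial_r^2}F_t(t')\,dt' .
\]
This formula and the equation prove the last assertion.
\end{proof}

\subsection{The first approximation}

Write $rB=q(\sqrt3+\phi(R))$, where $\phi=RW-\sqrt3$ is a symbol of order $-2$. We replace the constant tail $\sqrt3\,q$ by a free wave
\[
H=q\,Q_0(y)+q\eps\,Q_1(y),\qquad iH_t+H_{rr}=0 .
\]
The two terms are the self-similar waves of Lemma \ref{kummer}, of degrees $\beta$ and $\beta+2\nu$. We take $Q_0$ even with $Q_0(0)=\sqrt3$, and $Q_1$ odd with $Q_1'(0)=c_1$, where $c_1$ is chosen below. With $c_0=\frac12Q_0''(0)$, Taylor's formula gives
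\begin{equation}\label{taylor}
H=q\big(\sqrt3+\eps^2(c_0R^2+c_1R)+\OO(\eps^4\jp R^4)\big)\qquad\text{for }y\le2 .
\end{equation}
Let $\Psi$ solve
\begin{equation}\label{Psi}
\mathcal L\Psi=-i\big(\tfrac\beta2-bR\partial_R\big)\phi-(3c_0+2\bar c_0)R^2W^4,\qquad \Psi(0)=\Psi'(0)=0 .
\end{equation}
By Lemma \ref{inner}(i), $\Psi''$ is a symbol of order $-2$. We set $c_1=\lim_{R\to\infty}\Psi'(R)$ and $\psi=\Psi-c_1R$. Then $\psi'$ is a symbol of order $-1$, so $\psi$ is a symbol of every positive order. For $y\le2$ we have $\jp R^{1-1/\nu}\lesssim t/\eps$. Therefore, by \eqref{mn},
\begin{equation}\label{small}
q\eps^2\psi=\OO(m_1)\ \text{ for }y\le2,\qquad q\phi=\OO(m_1)\ \text{ for }1\le y\le2 .
\end{equation}
Our first approximation, which vanishes at $r=0$, is
\[
v_0=\chi_dH+q\chi\,\big(\phi(R)+\eps^2\psi(R)\big).
\]

\begin{Lemma}\label{first}
$P(v_0)=\OO(m_0\jp r^{-4})$.
\end{Lemma}

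\begin{proof}
Since $v_0$ is supported in $r\le2d$, it suffices to show $P(v_0)=\OO(m_0)$.

Let $y\le1$. Using $iH_t+H_{rr}=0$ and $(q\phi)_{rr}=-rf(B)$, we find
\[
P(v_0)=\frac qt\Big[i\big(\tfrac\beta2-bR\partial_R\big)\phi+\Psi''\Big]+i\partial_t(q\eps^2\psi)+r\big[f(v_0/r)-f(B)\big].
\]
By \eqref{taylor}, $v_0-rB=q\eps^2(c_0R^2+\Psi)+\OO(|q|\eps^4\jp R^4)$. In particular $v_0/r-B=\OO(\ell^{-1/2}\eps^2\jp R)$, while $B=\OO(\ell^{-1/2}\jp R^{-1})$. Expanding the polynomial $f$ gives
\[
r\big[f(v_0/r)-f(B)\big]=\frac qt\,W^4\big[(3c_0+2\bar c_0)R^2+3\Psi+2\bar\Psi\big]+\OO(|q|\ell^{-2}\eps^4).
\]
The terms with the factor $q/t$ cancel by \eqref{Psi}. The remaining terms are $\OO(m_0)$, by \eqref{small} and because $\ell^{-2}\eps^4=\eps^2/t\le\eps$.

Let $y\ge1$. Then
\[
P(v_0)=[\partial_r^2,\chi_d]H+(i\partial_t+\partial_r^2)\big(q\chi(\phi+\eps^2\psi)\big)+r^{-4}f(v_0).
\]
For $r\le2d$, Lemma \ref{kummer} gives $H=\OO(\rho^b)$ and $H_r=\OO(\rho^{b-1})$. The commutator is thus $\OO(1)$, and it is supported in $d\le r\le2d$, where $m_0\sim1$. The second term is $\OO(m_0)$ by \eqref{small}. The third is $\OO(\rho^{5b-4})$, and $5b-4=5\nu-\frac32\ge k$.
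\end{proof}

\subsection{The induction step}

Call $v$ \emph{admissible} if $v(t,0)=0$ and $v-v_0=\OO(m_1)$.

\begin{Lemma}\label{adm}
If $v$ is admissible, then $V=f'(v/r)$ satisfies \eqref{pot}. If $v$ and $v+w$ are admissible, then
\begin{equation}\label{diff}
P(v+w)=P(v)+iw_t+w_{rr}+\widetilde Vw
\end{equation}
with a potential $\widetilde V$ that satisfies \eqref{pot}.
\end{Lemma}

\begin{proof}
For $y\ge1$ we have $v=\OO(\min(\rho,1))$, and so $v/r=\OO(\jp r^{-1})$. For $y\le2$, \eqref{mn}, \eqref{taylor} and \eqref{small} give
\[
v-rB=\OO(|q|\vartheta),\qquad \vartheta:=\eps^2\jp R^2+\eps t\lesssim\min\big(1,\eps t\jp R^2\big).
\]
Hence $v/r-B=\OO(\ell^{-1/2}\jp R^{-1}\vartheta)$, and $f'(v/r)-\VV=\OO(\ell^{-2}\jp R^{-4}\vartheta)=\OO(\eps^{-1}\jp R^{-2})$. Finally, \eqref{diff} holds with $\widetilde V=\int_0^1f'((v+sw)/r)\,ds$, and the bounds above are uniform in $s$.
\end{proof}

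\begin{Lemma}\label{step}
Let $n\ge0$, let $v_n$ be admissible, and suppose $P(v_n)=\OO(m_n\jp r^{-4})$. Let $h_n$ be given by Lemma \ref{outer} with $F=P(v_n)$. Then there is an admissible function
\[
v_{n+1}=v_n+h_n+\chi\,\OO(m_{n+1})
\]
such that $P(v_{n+1})=\OO(m_{n+1}\jp r^{-4})$ and $P(v_{n+1})(t,0)=0$.
\end{Lemma}

\begin{proof}
We first restore the Dirichlet condition with the help of the resonances. Let $c(t)=h_n(t,0)$ and
\[
\sigma=e^{i\theta}\big[(\phi_+(R)-1)\Re(e^{-i\theta}c)+i(\phi_-(R)-1)\Im(e^{-i\theta}c)\big],\qquad w=h_n+\chi\sigma .
\]
Then $\sigma(t,0)=-c$, and $\sigma=\OO(m_{n+1}\jp R^{-2})$ for $y\le2$. So $v_n+w$ is admissible. By \eqref{conj} we have $\sigma_{rr}+\VV\sigma=-\VV c$. Thus \eqref{diff} yields
\[
G:=P(v_n+w)=i\partial_t(\chi\sigma)+(\partial_r^2+\VV)\big((\chi-1)\sigma\big)+\VV(h_n-c)+(\widetilde V-\VV)w .
\]
For $y\le2$ the first three terms are $\OO(m_n\jp R^{-2})$. Here we use $\VV=\OO(\ell^{-2}\jp R^{-4})$, the fact that the second term vanishes for $y\le1$, and \eqref{hbounds} for the third. The last term is $\OO(\eps^{-1}m_{n+1}\jp R^{-2})$. Since $m_n\le\eps^{-1}m_{n+1}$, we obtain
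\begin{equation}\label{G}
G=\OO(\eps^{-1}m_{n+1}\jp R^{-2})\ \text{ for }y\le2,\qquad G=\widetilde Vh_n=\OO(m_{n+1}\jp r^{-4})\ \text{ for }y\ge2 .
\end{equation}

It remains to remove the part of $G$ near the bubble. Lemma \ref{inner}(ii) solves $\xi_{rr}+\VV\xi=G$ for $y\le2$, with
\[
\xi=\OO(\eps\jp R\,m_{n+2})=\OO(m_{n+2}).
\]
The function $v_{n+1}=v_n+w-\chi\xi$ is admissible. By \eqref{diff}, with a new $\widetilde V$,
\[
P(v_{n+1})=(1-\chi)G-[\partial_r^2,\chi]\xi-i\partial_t(\chi\xi)-(\widetilde V-\VV)\chi\xi .
\]
The first term is $\OO(m_{n+1}\jp r^{-4})$ by \eqref{G}, because $\jp R^{-2}\le\eps^2$ for $y\ge1$. The other terms are supported in $y\le2$. The second and third are $\OO(m_{n+2}/t)=\OO(m_{n+1})$, and the fourth is $\OO(m_{n+2})$. All four vanish at $r=0$.
\end{proof}

\subsection{The final approximation}

\begin{proof}[Proof of Proposition \ref{approx}]
Start from Lemma \ref{first}, apply Lemma \ref{step} $n$ times, and put $U=v_n/r$. By \eqref{small},
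\begin{equation}\label{vn}
v_n=\chi_dH+q\chi\phi+\sum_{j<n}h_j+\chi\,\OO(m_1).
\end{equation}

(a) We show by induction on $j$ that $\partial_tP(v_j)\in L^1L^2$, so that the last assertion of Lemma \ref{outer} applies to $h_j$. For $y\le2$ we have $|\partial_tP(v_j)|\lesssim m_0/t\lesssim1$. For $y\ge2$ we have $v_j=\chi_dH+h_0+\dots+h_{j-1}$ and
\[
P(v_0)=[\partial_r^2,\chi_d]H+rf(v_0/r),\qquad P(v_j)=rf(v_j/r)-rf(v_{j-1}/r)\quad(j\ge1).
\]
In this region $|\partial_t(rf(v_l/r))|\lesssim|\partial_tv_l|$ by \eqref{pot}. For $l\le j$ the right side is bounded in $L^2(\{y\ge2\})$. This follows from the induction hypothesis and the bound $|\chi_dH_t|\lesssim\chi_{[0,2d]}(r)\rho^{\nu-3/2}$ of Lemma \ref{kummer}, since $\nu>1$. The same lemma, applied to $H_{rt}=iH_{rrr}$, gives $|\partial_t[\partial_r^2,\chi_d]H|\lesssim1+t^{\nu-2}$. This is integrable in $t$, again since $\nu>1$. The induction is complete, and each $h_j(t)$ tends to $0$ in $H^2(\R_+)$.

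By Lemma \ref{kummer}, $\chi_dH\to r\eta_*$ in $H^2(\R_+)$, with $\kappa_0,\kappa_1$ determined by $Q_0,Q_1$. The second and last terms of \eqref{vn} are smooth and compactly supported. Their $H^2(\R_+)$ norms are $O(|q|\ell^{-3/2})=O(\ell^{-1})$ and $O(t\eps|q|\ell^{-3/2})=O(t^{1/2})$, respectively. So $U$ is continuous in $H^2$ and $\|U\|_{H^2}\lesssim\ell^{-1}$. Moreover,
\[
r(U-B-\eta_*)=-\sqrt3\,q-q(1-\chi)\phi+o_{H^2(\R_+)}(1).
\]
The first term on the right does not depend on $r$. The second has $H^2(\R_+)$ norm $O(|q|\eps^2t^{-3/4})=o(1)$. Now \eqref{norms} gives the convergence.

(b) We have $r\mathsf e=P(v_n)$, which vanishes at $r=0$. Since $\mu\lesssim\jp r/\ell$, we get $|\partial_r^aP(v_n)|\lesssim t^n\ell^{-2}\jp r^{-2}$ for $a\le2$.

(c) Lemma \ref{adm} gives \eqref{pot}. In particular $V=\OO(\ell^{-2}\jp r^{-4})$, so $|\partial_r^aV|\lesssim\ell^{-4}\jp r^{-2}$ for $a\le2$. Also $2U_r(t,0)=\partial_r^2v_n(t,0)=P(v_n)(t,0)=0$. Hence $V_r(t,0)=0$, and $V_r/r$ obeys the same bound. This proves \eqref{crude}.
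\end{proof}

\section{Completion to exact solutions}\label{sec:exact}

Let $U$ and $V$ be as in Proposition \ref{approx}. The linearized operator
\[
\PP=i\partial_t+\Delta+V
\]
is formally symmetric for $\int\jp{\cdot,\cdot}\,dt$, where $\jp{g,h}=\Re\int_{\R^3}g\bar h$. Let $\Sigma=\{g\in H^1:xg\in L^2\}$, regarded as a real Hilbert space, and let $\mathcal D_T=C_c^\infty((0,T),\mathcal S_{\rm rad}(\R^3))$. The next inequality is proved in Section \ref{sec:lin}. It is essential that $M_0$ does not depend on $n$.

\begin{Prop}[Weighted inequality]\label{apriori}
There is $M_0$, depending only on $\nu$ and $\alpha_0$, with the following property. For all $M\ge M_0$ and all $d,n$ there is $T_1\in(0,t_0]$ such that
\begin{equation}\label{carleman}
\|t^M\varphi\|_{L^2_tL^2_x}\lesssim\|t^{M-4\nu}\PP\varphi\|_{L^2_t\Sigma}\qquad\text{for all }\varphi\in\mathcal D_{T_1}.
\end{equation}
\end{Prop}

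\subsection{A right inverse for $\PP$}

We use the smoothing estimate of Kato and Yajima \cite{KY} on $\R^3$ (see \cite{Sim} for a short proof):
\begin{equation}\label{KY}
\|\jp x^{-1}(1-\Delta)^{\frac14}e^{it\Delta}g\|_{L^2(\R\times\R^3)}\lesssim\|g\|_{L^2}.
\end{equation}
Apply its dual to $(1-\Delta)^{s/2}G$, and note that $[x,(1-\Delta)^{s/2}]$ has order $s-1$. For every $s\in\R$ this gives
\begin{equation}\label{smooth}
\Big\|\int_0^te^{i(t-t')\Delta}G(t')\,dt'\Big\|_{H^{s+1/2}}\lesssim\|G\|_{L^2((0,t),H^s)}+\|xG\|_{L^2((0,t),H^s)}.
\end{equation}
The same bound on subintervals shows that the integral is continuous in $t$ with values in $H^{s+1/2}$.

Let $X_M$ be the space of radial functions on $(0,T)\times\R^3$ with finite norm $\|t^{-M}F\|_{L^\infty_tH^2}$.

\begin{Lemma}\label{inverse}
Let $M\ge\max(M_0,40\nu)$ and $T\le T_1$. There is a real-linear map $\mathcal R:X_M\to X_{M-40\nu}$, with norm bounded independently of $T$, such that $\mathcal RF\in C((0,T],H^2)$ and $\PP\mathcal RF=F$.
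\end{Lemma}

\begin{proof}
Consider the Hilbert space with norm $\|t^{M-4\nu}\cdot\|_{L^2((0,T),\Sigma)}$. By \eqref{carleman}, the functional $\PP\varphi\mapsto\int\jp{F,\varphi}\,dt$ is well defined on the subspace $\PP\mathcal D_T$, with norm $\lesssim\|F\|_{X_M}$. Extend it by continuity to the closure, and by zero on the orthogonal complement. We obtain $\zeta=\mathcal RF$, linear in $F$, with
\[
\|t^{-M+4\nu}\zeta\|_{L^2_t\Sigma^*}\lesssim\|F\|_{X_M},\qquad \int\jp{\zeta,\PP\varphi}\,dt=\int\jp{F,\varphi}\,dt\quad\text{for }\varphi\in\mathcal D_T .
\]

By \eqref{crude}, duality and interpolation, multiplication by $V$ or by $xV$ maps $\Sigma^*$ to $H^{-1}$, and $H^s$ to $H^s$ for $|s|\le2$. The operator norms are $\lesssim\ell^{-4}\le t^{-6\nu}$. We claim that
\begin{equation}\label{duh}
\zeta(t)=-i\int_0^te^{i(t-t')\Delta}(F-V\zeta)(t')\,dt' .
\end{equation}
Indeed, test the equation with $\varphi=a(t)e^{it\Delta}g$, where $a\in C_c^\infty((0,T),\R)$ and $g\in\mathcal S_{\rm rad}$. This shows that the difference of the two sides, paired with $ie^{it\Delta}g$, is constant in $t$. The pairing also lies in $tL^2(0,T)$, so the constant is zero.

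The contribution of $F$ to \eqref{duh} is continuous in $H^2$ and bounded in $X_M$. To the contribution of $V\zeta$ we apply \eqref{smooth} successively with $s=-1,-\frac12,\dots,\frac32$. Each of these six steps gains half a derivative and loses a factor $t^{-6\nu}$. After the last one, $\zeta$ is continuous in $H^2$ and $\|\zeta(t)\|_{H^2}\lesssim t^{M-40\nu}\|F\|_{X_M}$.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem \ref{main}]
A cut-off power $|x|^\gamma$ lies in $H^s(\R^3)$ for $s<\Re\gamma+\frac32$. Hence $\eta_*\in H^s$ for all $s<1+\nu$. By scaling, $\|\eta_*\|_{\dot H^1\cap\dot H^2}\le C(\nu,\alpha_0)\,d^{\nu-1}$. We fix $d$ so that this is at most $\delta/2$. Next we fix $M=\max(M_0,86\nu)$, and then $n\ge M+1+2b$. For $T\le T_1$, Proposition \ref{approx}(b) gives $\|\mathsf e\|_{X_M}\lesssim T$.

The function $u=U+\zeta$ solves \eqref{NLS} provided that
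\begin{equation}\label{fix}
\zeta=-\mathcal R\big(\mathsf e+\mathcal N(\zeta)\big),\qquad \mathcal N(\zeta)=f(U+\zeta)-f(U)-f'(U)\zeta .
\end{equation}
Each monomial of $\mathcal N$ is at least quadratic in $\zeta,\bar\zeta$ and at most cubic in $U,\bar U$. The space $H^2(\R^3)$ is an algebra, and $\|U\|_{H^2}^3\lesssim\ell^{-3}\le t^{-5\nu}$. So for $\zeta,\zeta'$ in the unit ball of $X_{M-40\nu}$,
\[
\|\mathcal N(\zeta)-\mathcal N(\zeta')\|_{H^2}\lesssim t^{2M-85\nu}\|\zeta-\zeta'\|_{X_{M-40\nu}}\le t^{M+1}\|\zeta-\zeta'\|_{X_{M-40\nu}} .
\]
For small $T=T_0$, the right side of \eqref{fix} is therefore a contraction of this ball. Its fixed point gives a solution $u\in C((0,T_0],H^2)$ of \eqref{NLS}.

By Proposition \ref{approx}(a), $u-B$ is continuous in $\dot H^1\cap\dot H^2$ and tends to $\eta_*$ as $t\to0$. After decreasing $T_0$, its norm is at most $\delta$ on $(0,T_0]$. For any $T<T_0$, the function $\bar u(T-t)$ is the required solution, with $\eta_T=\bar\eta_*$.
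\end{proof}

\section{The weighted inequality for the linearized NLS flow}\label{sec:lin}

It remains to prove Proposition \ref{apriori}. Since $\varphi$ is a test function, all integrations by parts below are justified.

\subsection{The linearized operator: general properties}

In this section the space variable is $z\in\R^3$, and $w=w_1+iw_2$ with $w_1,w_2$ real. Let
\[
Lw=-\Delta w-f'(W)w=(-\Delta-5W^4)w_1+i(-\Delta-W^4)w_2 .
\]
We have $L\Lambda W=L(iW)=0$. Since $W^3=\Lambda W+\frac12W$, it follows that
\begin{equation}\label{W3}
LW^3=-2W^5,\qquad L(iW^3)=4iW^4\Lambda W .
\end{equation}
Put $I=\int W^4$. Integration by parts gives $\int W^5\Lambda W=0$ and $\int W^3\Lambda W=-I/4$. For $w\in\dot H^1$ define
\[
p_j=\int W^3w_j,\qquad a_1=-\frac{4p_1}I,\qquad a_2=\frac{p_2}I,\qquad g=w-a_1\Lambda W-ia_2W .
\]
As $W^3\in L^{6/5}$, the map $w\mapsto g$ is bounded on $\dot H^1$. It annihilates $\Lambda W$ and $iW$.

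\begin{Lemma}[{\cite[Lemmas 5.1 and 5.2]{DM}}]\label{DM}
There are $\kappa,c>0$ and radial Schwartz functions $Y_\pm$ with $iLY_\pm=\pm\kappa Y_\pm$ such that $\jp{Lw,w}\ge c\|\nabla w\|_2^2$ for every radial $w\in\dot H^1$ satisfying
\[
\jp{\nabla w,\nabla\Lambda W}=\jp{\nabla w,i\nabla W}=\jp{w,LY_+}=\jp{w,LY_-}=0 .
\]
\end{Lemma}

Let $c_\pm=\jp{w,LY_\pm}$. For every radial $w\in\dot H^1$ we have, with absolute constants $C_1,C>0$,
\begin{equation}\label{coer}
|c_\pm|\le C\|\nabla g\|_2,\qquad \|\nabla g\|_2^2\le C_1\jp{Lw,w}+C(c_+^2+c_-^2).
\end{equation}
Indeed, none of these quantities changes when a real combination of $\Lambda W$ and $iW$ is added to $w$. This gives the first inequality. For the second, it allows us to assume the first two orthogonality conditions. Then $w=w'+w''$, where $w'$ satisfies all four conditions and $\|\nabla w''\|_2\lesssim|c_+|+|c_-|$. Now apply Lemma \ref{DM} to $w'$ and use $\|\nabla g\|_2\lesssim\|\nabla w\|_2$.

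\subsection{Rescaled variables}

Let $z=x/\ell$, so that $|z|=R$ and $y=\eps|z|$. A dot denotes $t\partial_t$ at fixed $z$, which equals $\frac12S+\nu r\partial_r$. For a test function $\varphi$ write
\[
\varphi=\ell^{-\frac32}e^{i\Theta}w(t,z),\qquad \PP\varphi=\ell^{-\frac72}e^{i\Theta}G(t,z),\qquad \Theta=\theta+\tfrac b4y^2 .
\]
Then $\|w\|_2=\|\varphi\|_2$, and $\|G\|_\Sigma\lesssim\|\PP\varphi\|_\Sigma$ because $\ell\le t$. The quadratic phase cancels the dilation term produced by $\partial_t$, and we obtain
\begin{equation}\label{eqw}
i\eps^2\dot w=(L+A)w+G,\qquad A=A_0+A_1,
\end{equation}
with the symmetric potentials
\[
A_0=-\alpha_0\eps^2+\tfrac14(b^2-b)\eps^4|z|^2,\qquad A_1=f'(W)-\ell^2e^{-i\Theta}Ve^{i\Theta}.
\]

Let $\omega=\eps^2+\eps^4|z|^2=\eps^2\jp y^2$. The potential $A_0$ is scalar, and $|A_0|+|\dot A_0|\le C(\nu,\alpha_0)\,\omega$. For $y\le2$, \eqref{pot} gives
\[
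A_1w=2W^4\big(1-e^{-iby^2/2}\big)\bar w+\OO(t\eps\jp z^{-2})w=\OO(t\eps\jp z^{-2})w .
\]
For $y\ge1$ we have $W^4\lesssim\eps^2\jp z^{-2}$, $\ell^2V=\OO(t\eps^2)$ and $|\dot\Theta|\lesssim\jp y^2$. In both regions the bounds contain a factor $t$. We use $t^{1/2}$ of it to absorb the constants, which depend on $d$ and $n$. Thus, if $T_1$ is small and $t\le T_1$,
\begin{equation}\label{A1}
|A_1|\le t^{\frac12}\big(\eps\jp z^{-2}+\eps^2\big),\qquad |\dot A_1|\le t^{\frac12}\big(\eps\jp z^{-2}+\omega\big).
\end{equation}
\emph{From now on all constants depend only on $\nu$ and $\alpha_0$.} We measure $w$ and $G$ by
\[
\MM=\int\omega|w|^2,\qquad Z=\big(\|\nabla g\|_2^2+\MM\big)^{\frac12},\qquad \Gamma=\eps^{-3}\|G\|_\Sigma .
\]

Because the resonances are not in $L^2$, the quantity $Z$ controls their coefficients $a=(a_1,a_2)$. On the shell $\{1\le y\le2\}$, whose volume is $\sim\eps^{-3}$, we have $|w-g|\sim\eps|a|$. By Hardy's inequality,
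\[
\eps^{-1}|a|^2\lesssim\int_{1\le y\le2}\big(|w|^2+|g|^2\big)\lesssim\eps^{-2}Z^2 .
\]
Using Hardy's inequality once more, together with \eqref{A1}, we conclude that
\begin{equation}\label{trace}
|a|+\|\nabla w\|_2\lesssim\eps^{-\frac12}Z,\qquad \int\big(\omega+\eps\jp z^{-2}+|A|+|\dot A|\big)|w|^2\lesssim Z^2 .
\end{equation}

\subsection{Energy, corrected mass and hyperbolic modes}

Define
\[
E=\jp{(L+A)w,w},\qquad K=\eps^2(a_1p_1+2a_2p_2),\qquad J=\eps^2(c_+^2-c_-^2).
\]
By \eqref{coer} and \eqref{trace}, $|K|\lesssim\eps Z^2$ and $|J|\lesssim\eps^2Z^2$.

\begin{Lemma}\label{monot}
We have
\[
|\dot E|+|\dot\MM-\dot K|+\big|\dot J-2\kappa(c_+^2+c_-^2)\big|\,\lesssim Z^2+Z\Gamma .
\]
More precisely, the third term on the left is $\lesssim\eps^{1/2}Z^2+Z\Gamma$.
\end{Lemma}

\begin{proof}
\emph{Energy.} Since $L+A$ is symmetric, \eqref{eqw} gives
\[
\dot E=\jp{\dot Aw,w}-2\eps^{-2}\jp{(L+A)w,iG}.
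\]
By \eqref{trace}, the first term is $O(Z^2)$ and the second is $O(\eps^{-5/2}Z\|G\|_\Sigma)=O(Z\Gamma)$.

\emph{Linear functionals.} Let $Y$ be one of $W^3$, $iW^3$ and $LY_\pm$. Then $\jp zY\in L^2$, so $\int|A||Y|^2\lesssim\eps$. By \eqref{eqw}, \eqref{trace} and the Cauchy--Schwarz inequality,
\[
\eps^2\jp{\dot w,Y}=\jp{w,L(iY)}+O\big(\eps^{\frac12}(Z+\Gamma)\big).
\]
By \eqref{W3} and Lemma \ref{DM}, the following therefore hold up to errors $O(\eps^{1/2}(Z+\Gamma))$:
\begin{equation}\label{modes}
\eps^2\dot p_1=4\int W^4\Lambda W\,w_2,\qquad \eps^2\dot p_2=2\int W^5w_1,\qquad \eps^2\dot c_\pm=\pm\kappa c_\pm .
\end{equation}
The last relation and $|c_\pm|\lesssim Z$ prove the statement about $\dot J$.

\emph{Mass.} Since $\eps^{-2}\omega=1+y^2$, equation \eqref{eqw} gives
\[
\dot\MM=\int\dot\omega|w|^2+8\int(1+y^2)W^4w_1w_2+4\eps^2\Im\int\bar w\,z\cdot\nabla w-2\jp{(1+y^2)w,\,i(A_1w+G)}.
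\]
The scalar potential $A_0$ has dropped out. The coefficients $\dot\omega$, $y^2W^4$ and $(1+y^2)|A_1|$ are all $\lesssim\omega+\eps\jp z^{-2}$, so they contribute $O(Z^2)$. The term with $G$ is $O(Z\Gamma)$. For the third term we use $|\nabla w|\lesssim|\nabla g|+|a||z|^{-2}$ and $\int\omega^{-1}|z|^{-2}\,dz=2\pi^2\eps^{-3}$. This gives
\[
\eps^2\int|z||w||\nabla w|\lesssim\eps^2\|zw\|_2\|\nabla g\|_2+\eps^2|a|\,\eps^{-\frac32}\MM^{\frac12}\lesssim Z^2 .
\]
Hence
\[
\dot\MM=8\int W^4w_1w_2+O(Z^2+Z\Gamma).
\]

The remaining integral is not $O(Z^2)$, but its large part is a time derivative. Since $\int W^5\Lambda W=0$,
\[
\int W^4w_1w_2=a_1\int W^4\Lambda W\,w_2+a_2\int W^5w_1+\int W^4g_1g_2 .
\]
The last term is $O(Z^2)$ by Hardy's inequality. For the other two we use \eqref{modes} and $|a|\lesssim\eps^{-1/2}Z$, and obtain
\[
8\int W^4w_1w_2=\eps^2(2a_1\dot p_1+4a_2\dot p_2)+O(Z^2+Z\Gamma).
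\]
As $a_j$ is a constant multiple of $p_j$, the first term on the right equals $\dot K-2\nu K=\dot K+O(Z^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By \eqref{A1} and \eqref{trace}, $\jp{Lw,w}\le E+C\MM+Ct^{1/2}Z^2$. Insert this into \eqref{coer}, and express $c_+^2+c_-^2$ through $\dot J$ by Lemma \ref{monot}. Using $|K|\lesssim\eps Z^2$ and $\eps\le t$, we find constants $C_2,C_3>0$ such that
\begin{equation}\label{pointwise}
Z^2\le\mathcal E+C_3\dot J+Ct^{\frac12}Z^2+CZ\Gamma,\qquad \mathcal E:=C_1E+C_2(\MM-K).
\end{equation}
Lemma \ref{monot} also gives $|\dot{\mathcal E}|\lesssim Z^2+Z\Gamma$.

Let $N=2M+1-2\nu$, which we may assume is at least $1$, and write $[X]=\int_0^{T_1}X\,t^{N-1}\,dt$. All our quantities have compact support in $(0,T_1)$, so $[\dot X]=-N[X]$. Therefore
\[
|[\mathcal E]|=N^{-1}|[\dot{\mathcal E}]|\lesssim N^{-1}[Z^2+Z\Gamma],\qquad |[\dot J]|=N|[J]|\lesssim NT_1^{2\nu}[Z^2].
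\]
Integrating \eqref{pointwise} now yields
\[
[Z^2]\le C\big(N^{-1}+NT_1^{2\nu}+T_1^{\frac12}\big)[Z^2]+C[Z\Gamma],\qquad C=C(\nu,\alpha_0).
\]
Choose $M_0$ so that $C/N\le\frac14$ for $M\ge M_0$. Then decrease $T_1$ until the whole coefficient of $[Z^2]$ on the right is at most $\frac12$. The Cauchy--Schwarz inequality gives $[Z^2]\lesssim[\Gamma^2]$. Since $\eps\|\varphi\|_2\le Z$ and $\Gamma\lesssim\eps^{-3}\|\PP\varphi\|_\Sigma$, this implies \eqref{carleman}.
\end{proof}

\appendix
\section{Asymptotics for self-similar free waves}\label{app}

Let $\gamma\in\C$. The function $H=t^{\gamma/2}Q(y)$ solves $iH_t+H_{rr}=0$ exactly when
\begin{equation}\label{weber}
Q''-\tfrac i2yQ'+\tfrac{i\gamma}2Q=0 .
\end{equation}
We then call $H$ a self-similar wave of degree $\gamma$. Equation \eqref{weber} has an even and an odd entire solution. The derivative $\partial_r^aH$ is a self-similar wave of degree $\gamma-a$.

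\begin{Lemma}\label{kummer}
Let $H$ be a self-similar wave of degree $\gamma$, and let $\gamma_0=\Re\gamma$. Then
\[
H=\OO\big(t^{\gamma_0/2}\jp y^{\max(\gamma_0,\,-1-\gamma_0)}\big).
\]
In particular $H=\OO(\rho^{\gamma_0})$ if $\gamma_0\ge-\frac12$. If $\gamma_0>\frac32$, there is $\kappa_H\in\C$ such that $H(t)\to\kappa_Hr^\gamma$ in $H^2(0,1)$ as $t\to0$.
\end{Lemma}

\begin{proof}
In the variable $X=iy^2/4$, \eqref{weber} is Kummer's equation $XQ_{XX}+(\frac12-X)Q_X+\frac\gamma2Q=0$. By \cite[Chapter 7, Theorem 2.1]{Olv}, it has a basis of solutions which, as $y\to+\infty$, have the form
\[
y^\gamma\big(1+O(y^{-2})\big),\qquad e^{iy^2/4}y^{-1-\gamma}\big(1+O(y^{-2})\big).
\]
This gives the bound on $|H|$. Applied to $\partial_r^aH$, it shows that each $r$-derivative costs at most a factor $\jp y/\sqrt t\lesssim\mu$. Since $SH=\gamma H$, the first claim follows.

If $\gamma_0>-\frac12$, the same asymptotics show that $H(t,r)\to\kappa_Hr^\gamma$ for each $r>0$. If $\gamma_0>\frac32$, this pointwise convergence applies to $H$, $H_r$ and $H_{rr}$. On $(0,1)$ all three are dominated by the square integrable function $C(1+r^{\gamma_0-2})$, so they converge in $L^2(0,1)$.
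\end{proof}

\begin{thebibliography}{Kim26b}

\bibitem[DM09]{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. 18 (2009), 1787--1840.

\bibitem[JLR19]{JLR} J. Jendrej, A. Lawrie and C. Rodriguez, \emph{Dynamics of bubbling wave maps with prescribed radiation}, arXiv:1908.08512.

\bibitem[Kad26]{Kad} I. Kadar, \emph{Smooth finite time singularity formation without quantization}, arXiv:2603.14985.

\bibitem[KY89]{KY} T. Kato and K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989), 481--496.

\bibitem[KM06]{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem[Kim26a]{Kim1} T. Kim, \emph{Smooth radial quantized Type II blow-up for the three-dimensional energy-critical nonlinear Schr\"odinger equation}, arXiv:2610.26127.

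\bibitem[Kim26b]{Kim2} T. Kim, \emph{Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations}, arXiv:2610.26111.

\bibitem[KST09]{KST} J. Krieger, W. Schlag and D. Tataru, \emph{Slow blow-up solutions for the $H^1(\R^3)$ critical focusing semilinear wave equation}, Duke Math. J. 147 (2009), 1--53.

\bibitem[Li26]{Li} X. Li, \emph{Slow blowup solutions for the focusing energy supercritical nonlinear Schr\"odinger equation}, arXiv:2610.34448.

\bibitem[Olv74]{Olv} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem[OP12]{OP} C. Ortoleva and G. Perelman, \emph{Non-dispersive vanishing and blow up at infinity for the energy critical nonlinear Schr\"odinger equation in $\R^3$}, arXiv:1212.6719.

\bibitem[Per14]{Per} G. Perelman, \emph{Blow up dynamics for equivariant critical Schr\"odinger maps}, Comm. Math. Phys. 330 (2014), 69--105.

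\bibitem[RS11]{RS} P. Rapha\"el and J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. 24 (2011), 471--546.

\bibitem[Sch23]{Sch} T. Schmid, \emph{Blow up dynamics for the 3D energy-critical Nonlinear Schr\"odinger equation}, arXiv:2308.01883.

\bibitem[Sim92]{Sim} B. Simon, \emph{Best constants in some operator smoothness estimates}, J. Funct. Anal. 107 (1992), 66--71.

\end{thebibliography}

\end{document}
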